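# One far-field pattern determines a rigid polyhedron in three-dimensional elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a rigid polyhedral obstacle in ℝ³ is determined by the elastic far-field pattern of one incident plane wave. The obstacle need not be convex, connected or Lipschitz, and there is no condition on its angles or on the frequency. The incident wave need not even be known: any nonzero far-field pattern determines the obstacle.

## 1. Introduction

Fix Lamé constants with $\mu>0$ and $\lambda+\mu>0$, and a frequency $\omega>0$. Put
$$\varepsilon=\frac{\mu}{\lambda+\mu},\quad \kappa=1+2\varepsilon,\quad k^2=\frac{\omega^2}{\mu},\quad k_p^2=\frac{\omega^2}{\lambda+2\mu},\quad \mathcal L=\Delta+\varepsilon^{-1}\nabla\operatorname{div}.$$
Time-harmonic elastic waves solve the Navier equation
$$(\mathcal L+k^2)u=0.\tag{1}$$

A *polyhedral obstacle* $D\subset\mathbb R^3$ is a finite union of closed nondegenerate tetrahedra with connected complement. An *incident wave* $u^{in}$ is any solution of (1) on $\mathbb R^3$. For a *rigid* obstacle, the scattered wave is the solution $v$ of (1) in $\mathbb R^3\setminus D$ that satisfies the Kupradze radiation condition and equals $-u^{in}$ on $\partial D$. Its far-field pattern is denoted by $v^\infty$.

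### Previous results

In acoustics, one plane wave determines a sound-soft polyhedron (Alessandrini–Rondi [1], Liu–Zou [13]). The following is known in elasticity.

* Elschner–Yamamoto [6] and Liu–Xiao [12] determine general polyhedra from a minimal number of waves, but only under the boundary conditions of the third and fourth kinds.
* For rigid obstacles in $\mathbb R^3$, Hu–Kirsch–Sini [7] determine balls and **convex** polyhedra from one shear wave, using only the shear part of the far field.
* In **two dimensions**, Elschner–Hu [5] determine a **connected** rigid polygon from one wave. Hu–Rana–Vashisth [8] recently did the same for traction-free polygons. Diao–Liu–Wang [3] treat polygons with mixed conditions using at most four waves.

The preprint [11] announces a one-wave theorem for general obstacles. The later literature, including [8], continues to regard that problem as open, and we do not use [11].

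The acoustic proof does not carry over to rigid polyhedra. For the Navier equation, the mirror image of a plane on which $u=0$ need not be such a plane.

### Results

**Theorem 1.** *Let $D,D'$ be rigid polyhedral obstacles, illuminated by possibly different incident waves. If the two far-field patterns coincide and are not identically zero, then $D=D'$.*

*In particular, a rigid polyhedral obstacle is determined by the far-field pattern of any one nonzero plane wave*
$$u^{in}=a\,d\,e^{ik_pd\cdot x}+b\,e^{ikd\cdot x},\qquad d\in\mathbb S^2,\ a\in\mathbb C,\ b\in\mathbb C^3,\ b\cdot d=0 .$$

This follows from a statement that does not involve a radiation condition. A function is *entire* if it extends holomorphically to $\mathbb C^3$. For an open set $X\supset D$, "$v=g$ on $\partial D$" means that $\chi(v-g)\in H^1_0(X\setminus D)$ for all $\chi\in C_c^\infty(X)$.

**Theorem 2.** *Let $D,D'$ be polyhedral obstacles in an open set $X$, with $X\setminus D$ and $X\setminus D'$ connected. Let $v,v'$ solve (1) in these two sets, with $v=g$ on $\partial D$ and $v'=g'$ on $\partial D'$, where $g,g'$ are entire. Suppose $v=v'$ on a nonempty open subset of $X\setminus(D\cup D')$. If $D\ne D'$, then $v$ and $v'$ are restrictions of the same entire solution of (1).*

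For example, one point source at $x_0$ also determines $D$: apply Theorem 2 to the total fields, which are singular at $x_0$, with $X=\mathbb R^3\setminus\{x_0\}$. We do not treat screens or traction-free obstacles.

### Method

We use an identity that also underlies the decoupling of Liu and Xiao [12]. On a flat face with normal $n$ and zero tangential displacement, $\partial_n(n\cdot u)=\operatorname{div}u$. They use this to split the fourth boundary condition into separate conditions on the pressure and shear waves.

At a rigid face these two waves remain coupled. However, the same identity decouples *other* unknowns, in formulas (3) and (8) below. These formulas are related to the reflection principles of Duffin [4] and Elschner–Hu [5].

We apply them to several planes at once, at a vertex where the two obstacles separate. We show that every term of the vertex expansion is a polynomial (§3), that the resulting series is entire (§4), and that it equals the solution (§§5–6). The last step combines Kondrat'ev's Mellin method [10] with a Phragmén–Lindelöf argument in the style of Agmon–Nirenberg [2].

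Throughout, $r=|x|$, $E=x\cdot\nabla$, and we use the classical substitution
$$p=-\varepsilon^{-1}\operatorname{div}u,\qquad w=u-\tfrac12xp,\qquad\text{so that}\quad (E+3+2\varepsilon)p=-2\operatorname{div}w.\tag{2}$$
Equation (1) gives $(\Delta+k^2)u=\nabla p$ and $(\Delta+k_p^2)p=0$. If instead $\mathcal Lu=0$, then $p$ and $w$ are harmonic.

## 2. Reduction to a vertex

By a *cone* $K$ we mean a connected component of $\mathbb R^3\setminus(\{0\}\cup C_1\cup\dots\cup C_m)$, where $m\ge0$ and the $C_i$ are closed solid trihedral cones with apex $0$.

A *bridge* in $K$ is a sector
$$S=\{sA+tB:s,t>0\}\subset K,$$
with $A,B$ linearly independent unit vectors, together with a wedge at each of its two edges. In cylindrical coordinates $(\rho,\varphi,z)$ with the positive $z$-axis along the edge and $S\subset\{\varphi=0\}$, the wedge has the form
$$\{0<\rho<\delta z,\ -\theta_-<\varphi<\theta_+\}\subset K,\qquad \delta,\theta_\pm>0,\quad\theta_++\theta_-<2\pi .$$
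Its sides $\varphi=\pm\theta_\pm$ are called *walls*. The *faces* of the bridge are $S$ and the four walls. Traces on walls are taken from inside the wedge.

**Proposition 3.** *Let $K$ be a cone with a bridge, and let $v\in H^1(K\cap\{r<1\})$ solve (1). Suppose that $g$ is entire and $\chi(v-g)\in H_0^1(K)$ for all $\chi\in C_c^\infty(\{r<1\})$. Suppose also that on each face of the bridge $v$ agrees with some entire function. Then $v$ is the restriction of an entire solution of (1).*

By dilation, the radius $1$ can be replaced by any other.

**Proof of Theorem 2.** By analyticity, $v=v'$ on a component $G$ of $X\setminus(D\cup D')$. If $\partial G\cap X\subset D$, then $G=X\setminus D$ by connectedness, and likewise for $D'$. Since $D\neq D'$, we may therefore assume that there is a point $x_1\in(\partial G\cap X)\setminus D$. Then $x_1\in D'$.

Triangulate $\mathbb R^3$ so that $D,D'$ are subcomplexes and all tetrahedra meeting $D\cup D'$ lie in $X$. Call a triangle meeting $D\cup D'$ *separating* if exactly one of its two adjacent open tetrahedra lies in $G$. Such a triangle is contained in $D\cup D'$. Call it *free* if it is not contained in $D$. A free triangle lies in $\partial D'$, its relative interior lies in $X\setminus D$, and $v=g'$ on it.

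Among the tetrahedra containing $x_1$, one has its interior in $G$ and one lies in $D'$. So some separating triangle contains $x_1$, and it is free. Let $\Pi$ be its plane. Place the origin at an extreme point of the convex hull of all free triangles in $\Pi$.

Take a maximal fan of free triangles in $\Pi$ with vertex $0$, in which consecutive triangles share an edge not contained in $D$. It spans an open sector $S$ of angle less than $\pi$. Near $0$ the set $\mathbb R^3\setminus(D\cup\{0\})$ is conical. Let $K$ be the corresponding cone containing $S$. We construct a wedge at each end edge $e$ of the fan.

* If $e\subset D$, rotate from $S$ about $e$ in both directions until $D$ is first reached. This gives two walls, on which $v=g$. We have $\theta_++\theta_-<2\pi$ because $e$ belongs to a tetrahedron of $D$.
* If $e\not\subset D$, note that the number of separating triangles containing $e$ is even. So there is a second one. It is free, and by maximality its plane $\Pi'$ differs from $\Pi$. Near $0$, $v$ is analytic in a thin open circular cone about $e$. Hence $v=g'$ on the whole section of that cone by $\Pi'$. Take the two halves of this section as walls, so that $\theta_++\theta_-=\pi$.

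By Proposition 3, $v$ agrees with an entire solution $U$ on an open set. Hence $v=U$ on $X\setminus D$. Then $v'=U$ on $G$, and so on $X\setminus D'$. ∎

**Proof of Theorem 1.** We use three standard facts: solutions of (1) on $\mathbb R^3$ are entire; radiating solutions with equal far fields agree near infinity (Rellich's lemma); and a radiating solution on all of $\mathbb R^3$ vanishes. If $D\ne D'$, Theorem 2 with $X=\mathbb R^3$ therefore gives $v^\infty=0$, a contradiction.

For a plane wave, $v^\infty=0$ would force $u^{in}=0$ on $\partial D$. This is impossible because $|u^{in}|^2=|a|^2+|b|^2$. ∎

It remains to prove Proposition 3.

## 3. Static solutions on a bridge

**Lemma 4.** *Let $K$ be a cone with a bridge. Let $\mathcal Lu=0$ in $K$, with $u$ smooth up to the walls and equal on each face to some polynomial. Suppose $(E-\alpha)^\ell u=0$ for some $\ell\geq1$ and $\operatorname{Re}\alpha\ge-\frac12$. Then $u$ is a polynomial.*

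**Proof.** The functions $p,w$ in (2) are harmonic, and $(E-\alpha+1)^\ell p=0$ and $(E-\alpha)^\ell w=0$.

*Step 1: decoupling.* For a unit vector $n$ put $M_n=x\,\partial_n-(n\cdot x)\nabla$. Its components are generators of rotations, so they preserve harmonic functions.

Suppose $u$ equals a polynomial $q$ on a face with normal $n$. Let $h=n\cdot w$, and let $\operatorname{div}_\tau$ be the tangential divergence. On the face,
$$\partial_n(n\cdot u)=\operatorname{div}u-\operatorname{div}_\tau q,\qquad\text{hence}\qquad\partial_nh=-\tfrac\kappa2p-\operatorname{div}_\tau q.$$
Thus the harmonic functions $h$ and $\kappa w-M_nh$ satisfy uncoupled Dirichlet conditions there:
$$h=n\cdot q,\qquad \kappa w-M_nh=\kappa q+x\operatorname{div}_\tau q.\tag{3}$$
Every polynomial on a plane is the trace of a harmonic polynomial. So Schwarz reflection continues first $h$, and then $w$, across the face.

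Work in the wedge at $A$. Reflecting alternately in its two walls, we extend $w$ harmonically to the covering space $\{0<\rho<\delta z,\ \varphi\in\mathbb R\}$. Vector fields are treated through their Cartesian components. Write $\equiv$ for equality modulo harmonic polynomials, and set
$$n_\beta=(-\sin\beta,\cos\beta,0),\qquad h_\beta=n_\beta\cdot w,$$
$$T_tf(\varphi)=f(\varphi+t),\qquad P_\beta f(\varphi)=\tfrac12\big(f(\varphi)+f(2\beta-\varphi)\big).$$
The operator $M_{n_\beta}$ sends functions odd about $\beta$ to even ones. Hence (3) gives, for $\beta\in\{0,\theta_+,-\theta_-\}$,
$$P_\beta h_\beta\equiv0,\qquad \kappa P_\beta w\equiv M_{n_\beta}h_\beta .$$
Since $n_{\beta'}\cdot M_{n_\beta}=\sin(\beta-\beta')\,\partial_\varphi$, we obtain for $\beta=\pm\theta_\pm$
$$\kappa(1-T_{-2\beta})h_0\equiv2\sin\beta\,\partial_\varphi h_\beta,\qquad \kappa(1-T_{2\beta})h_\beta\equiv-2\sin\beta\,\partial_\varphi h_0 .\tag{4}$$

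*Step 2: $h_0$ satisfies an ordinary differential equation in $\varphi$.* Eliminating $h_\beta$ from (4) gives
$$\big[\kappa^2(2-T_{2\beta}-T_{-2\beta})+4\sin^2\!\beta\;\partial_\varphi^2\big]h_0\equiv0.\tag{5}$$
This operator multiplies $e^{im\varphi}$, $m\in\mathbb C$, by $4d_\beta(m)$, where
$$d_\beta(m)=\kappa^2\sin^2m\beta-m^2\sin^2\beta.$$
We claim that $h_0$ satisfies two convolution equations, modulo polynomials, whose symbols have only finitely many common zeros.

Suppose $\theta_+\ne\theta_-$, and take the two equations (5). If one angle is $\pi$, its symbol has only real zeros, while the other symbol has finitely many real zeros. Otherwise both sines are nonzero. Along an unbounded sequence of common zeros we would then have $|\operatorname{Im}m|\to\infty$ and
$$\left|\frac{\sin\theta_+}{\sin\theta_-}\right|=\left|\frac{\sin m\theta_+}{\sin m\theta_-}\right|\sim e^{(\theta_+-\theta_-)|\operatorname{Im}m|},$$
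which is impossible.

Suppose $\theta_+=\theta_-=\theta$, so that $0<\theta<\pi$. Since $h_\theta+h_{-\theta}=2\cos\theta\,h_0$, the first relation in (4), for $\beta=\pm\theta$, gives
$$\big[\kappa(T_{2\theta}-T_{-2\theta})-2\sin2\theta\,\partial_\varphi\big]h_0\equiv0 .$$
A nonzero common zero of this symbol and $d_\theta$ satisfies $\kappa\sin m\theta=\pm m\sin\theta$ and $\kappa\sin2m\theta=m\sin2\theta$. Then $\cos m\theta=\pm\cos\theta$, so $\sin^2m\theta=\sin^2\theta$ and $m^2=\kappa^2$. The claim follows.

Apply $\prod_{|j|\le N}(\partial_\varphi-ij)$, with $N$ large, to remove the polynomial right-hand sides. Schwartz's theorem [14] says that every closed translation-invariant subspace of $C^\infty(\mathbb R)$ is the closed span of the functions $\varphi^je^{im\varphi}$ that it contains. So the joint kernel of our two convolution operators is finite-dimensional. Therefore $Q(\partial_\varphi)h_0=0$ for a nonzero polynomial $Q$ independent of $(\rho,z)$.

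*Step 3: $h_0$ is a polynomial.* The function $h_0$ is the component of $w$ normal to $S$, so it is defined on all of $K$. Write $L_e=(e\times x)\cdot\nabla$. By Step 2 at both edges and analytic continuation,
$$Q_A(L_A)h_0=Q_B(L_B)h_0=0\quad\text{in }K\tag{6}$$
with nonzero polynomials $Q_A,Q_B$. On harmonic functions the spherical Laplacian $\Delta_{\mathbb S}$ equals $-E(E+1)$. Hence also
$$(\Delta_{\mathbb S}+\alpha(\alpha+1))^\ell h_0=0.\tag{7}$$

Let $\mathcal M$ be the $\mathfrak{so}_3(\mathbb C)$-module of functions generated by $h_0$. Let $n$ be a unit normal to $S$. By the Poincaré–Birkhoff–Witt theorem, the associated graded ring of the enveloping algebra is $\mathbb C[a,b,c]$, where $a,b,c$ are the symbols of $L_A,L_B,L_n$.

The leading symbols in (6) and (7) are powers of $a$, of $b$, and of $c^2+q_2(a,b)$, where $q_2$ is a quadratic form. They have no common zero other than the origin, so they generate an ideal of finite codimension. Thus $\mathcal M$ is finite-dimensional, and is a sum of irreducible modules. Its elements are harmonic and are annihilated by $(E-\alpha)^\ell$.

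Consider an irreducible summand. Choose the third coordinate axis through a point of $K$ at which not all its elements vanish. Evaluation at this point is a nonzero functional that annihilates the range of $L_{e_3}$. So $0$ is a weight, and the highest weight $l$ is an integer.

Let $f$ be a highest weight vector. Off the axis, $f/(x_1+ix_2)^l$ is annihilated by $L_{e_3}$ and by the raising operator. These span the complexified tangent planes of the spheres about $0$. So locally $f=c(r)(x_1+ix_2)^l$. Harmonicity gives $c=c_1+c_2r^{-2l-1}$, and $c_2=0$ because $\alpha\ne-l-1$. Hence $f$ is a polynomial, and so is every element of $\mathcal M$.

*Step 4: conclusion.* At $A$ choose a wall $\varphi=\beta$ with $\sin\beta\ne0$. One exists because $\theta_++\theta_-<2\pi$. By (4) and Step 3, $\partial_\varphi h_\beta$ is a harmonic polynomial. Let $Y$ be its average under rotations about $A$. Integrating in $\varphi$ and using $P_\beta h_\beta\equiv0$, we get
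$$h_\beta=\varphi\,Y+\text{polynomial}.$$
Likewise there is a wall at $B$, transversal to $S$ and with normal $n'$, such that
$$n'\cdot w=\varphi'\,Y'+\text{polynomial},$$
where $\varphi'$ is the angle about $B$. The planes of $S$ and of these two walls meet only at $0$, so $n_0,n_\beta,n'$ form a basis.

The formula for $n'\cdot w$ continues analytically along $S$ into the wedge at $A$, if $\delta$ is small. Hence $w$ is bounded in that wedge near the point $A$. On the wall $\varphi=\beta$, (3) gives $\kappa w=xY/\rho+\text{polynomial}$. So $Y$ vanishes on the axis. An axisymmetric harmonic polynomial that vanishes on its axis is zero, so $Y=0$. In the same way $Y'=0$.

Thus $w$ is a polynomial. We have $(E-\alpha+1)^\ell p=0$ and $\alpha+2+2\varepsilon\neq0$. So by (2), $p$ is obtained by applying a polynomial in $E$ to $\operatorname{div}w$. Hence $p$ and $u$ are polynomials. ∎

## 4. Formal solutions with data on three planes

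For a formal power series $f$, let $f_N$ be its homogeneous part of degree $N$. In this section $\|\cdot\|$ is the maximum norm on $\mathbb S^2$. Kellogg's inequality [9] states that $\|\partial_if_N\|\le N\|f_N\|$. It implies that $f$ is entire exactly when $\sum R^N\|f_N\|<\infty$ for all $R$.

**Lemma 5.** *Let $u$ be a formal power series solving (1), and let $n_1,n_2,n_3$ be linearly independent unit vectors. If the restriction of $u$ to each plane $n_j^\perp$ is entire, then $u$ is entire.*

**Proof.** Fix one normal $n$ and write $x=(x',y)$ with $y=n\cdot x$. Let $g$ be the restriction of $u$ to $y=0$. With $\gamma=k^2-k_p^2$, $a=(y+s)/2$ and $b=(y-s)/2$, define the entire kernel
$$J(y,s)=-\frac14\sum_{j\ge0}(-\gamma ab)^j\left[\frac{\kappa}{(j!)^2}+\frac{\gamma a^2}{j!\,(j+2)!}\right].$$
It satisfies
$$J_{yy}-J_{ss}+\gamma J=0,\qquad J(y,y)=-\frac\kappa4-\frac{\gamma y^2}8,\qquad J(y,-y)=-\frac\kappa4.$$
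Put $\mathcal V_np=\int_{-y}^yJ(y,s)\,p(x',s)\,ds$. Using $(\Delta+k_p^2)p=0$ and integrating by parts twice, we find
$$(\Delta+k^2)\mathcal V_np=2p(x',y)\frac{d}{dy}J(y,y)+2p(x',-y)\frac{d}{dy}J(y,-y)=-\frac\gamma2\,yp.$$
Also $(\Delta+k^2)(n\cdot w)=-\frac\gamma2yp$. As in the derivation of (3), $\partial_y(n\cdot w)=-\frac\kappa2p-\operatorname{div}_\tau g$ on $y=0$. Therefore $F=n\cdot w-\mathcal V_np$ solves the decoupled scalar problem
$$(\Delta+k^2)F=0,\qquad F|_{y=0}=n\cdot g,\qquad\partial_yF|_{y=0}=-\operatorname{div}_\tau g.\tag{8}$$
Its unique formal solution is
$$F=\sum_{j\ge0}(-\Delta_{x'}-k^2)^j\left[\frac{y^{2j}}{(2j)!}\,n\cdot g-\frac{y^{2j+1}}{(2j+1)!}\operatorname{div}_\tau g\right],$$
which is entire by Cauchy's estimates.

For $|x|=1$ and $|s|\le|y|$ we have $|x'|^2+s^2\le e^{-(|y|-|s|)^2}$. Hence
$$\int_{-|y|}^{|y|}|p_l(x',s)|\,ds\le C(l+1)^{-1/2}\|p_l\|.$$
Let $c_i$ be the maximum of the modulus of the degree-$i$ part of $J$ on $|s|\le|y|\le1$. The three normals form a basis, so
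$$\|w_{N+1}\|\le C\sum_{l\le N}c_{N-l}\frac{\|p_l\|}{\sqrt{l+1}}+e_N,\tag{9}$$
where $\sum c_iR^i$ and $\sum e_NR^N$ converge for every $R$.

By (2) and Kellogg's inequality, $\|p_N\|\le6\|w_{N+1}\|$. So for every $R>0$,
$$\sum_{N\le M}R^N\|p_N\|\le C_R\sum_{l\le M}\frac{R^l\|p_l\|}{\sqrt{l+1}}+C_R,$$
with $C_R$ independent of $M$. The terms with $\sqrt{l+1}\ge2C_R$ can be absorbed on the left. Hence $p$ is entire. By (9), so are $w$ and $u$. ∎

*Remark.* Three rigid planes can admit nonzero static solutions, so one cannot simply argue that the leading term at a vertex vanishes. For $\varepsilon=3/2$, the field $u=(-x_2,x_1,0)\prod_{j=0}^2\big(x_3+x_1\cos\frac{2\pi j}3+x_2\sin\frac{2\pi j}3\big)$ satisfies $\mathcal Lu=0$.

## 5. Resolvent estimates on a cone

Let $K$ be a cone and $\Sigma=K\cap\mathbb S^2$. Define $\mathcal A(\alpha)$ by $\mathcal L(r^\alpha V(\sigma))=r^{\alpha-2}\mathcal A(\alpha)V$, where $\sigma\in\Sigma$. Explicitly,
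$$\mathcal A(\alpha)V=\Delta_{\mathbb S}V+\alpha(\alpha+1)V+\varepsilon^{-1}\big(\nabla_{\mathbb S}+(\alpha-1)\sigma\big)\big(\nabla_{\mathbb S}\cdot V+\alpha\,\sigma\cdot V\big).$$
By Gårding's inequality, $\mathcal A(\alpha):H_0^1(\Sigma)\to H^{-1}(\Sigma)$ is Fredholm of index zero.

**Lemma 6.**

*(a) Let $\eta>0$. If $|\operatorname{Im}\alpha|\ge\eta|\alpha|$ and $|\alpha|$ is large, then $\mathcal A(\alpha)$ is invertible and $\|\mathcal A(\alpha)^{-1}\|_{L^2\to H_0^1}\le C_\eta/|\alpha|$.*

*(b) $\mathcal A^{-1}$ is meromorphic on $\mathbb C$. Every $\alpha$ of large modulus is the centre of a circle, of radius in $[\frac12,1]$, on which $\|\mathcal A^{-1}\|_{H^{-1}\to H^1_0}\le\exp(C|\alpha|^7)$.*

**Proof.** (a) Near any point of $\overline\Sigma$, in normal coordinates $y\in\mathbb R^2$, the set $\Sigma$ is either the plane or a finite disjoint union of sectors of opening less than $2\pi$. After a rotation, the frozen principal part with parameter is
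$$L(\alpha)V=e^{-\alpha x_3}\mathcal L\big(e^{\alpha x_3}V(y)\big).$$
We claim that $L(\alpha):H_0^1(W)\to H^{-1}(W)$ is invertible for all $\alpha\notin\mathbb R$, when $W$ is the plane or such a sector.

*The plane.* Put $\zeta=(i\xi_1,i\xi_2,\alpha)$. The symbol $(\zeta\cdot\zeta)I+\varepsilon^{-1}\zeta\zeta^T$ has inverse
$$\frac1{\zeta\cdot\zeta}\left(I-\frac{\zeta\zeta^T}{(1+\varepsilon)\,\zeta\cdot\zeta}\right),$$
and $|\zeta\cdot\zeta|\ge c(1+|\xi|^2)$ because $\alpha^2\notin[0,\infty)$.

*The half-plane $y_2>0$.* Take the Fourier transform in $y_1$, with dual variable $\xi$. Put $s^2=\xi^2-\alpha^2\notin(-\infty,0]$, with $\operatorname{Re}s>0$. The resulting system of ordinary differential equations is invertible on the whole line, by the formula above. Its characteristic roots are $\pm s$, each triple, so its decaying solutions form a space of dimension three.

Let $V$ be a decaying solution with $V(0)=0$, and put $p=-\varepsilon^{-1}(i\xi V_1+V_2'+\alpha V_3)$. Then
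$$V''-s^2V=(i\xi p,\,p',\,\alpha p),\qquad p''=s^2p.$$
So $p=ce^{-sy_2}$ and $V_2=\frac c2y_2e^{-sy_2}$. The identity $V_2'(0)=-\varepsilon p(0)$ gives $c=0$, and then $V=0$.

Hence $V\mapsto V(0)$ is bijective on decaying solutions, and the half-line Dirichlet problem is invertible. After rescaling $y_2$, the parameters $(\xi,\alpha)/\sqrt{\xi^2+|\alpha|^2}$ lie in a compact set on which $s^2\notin(-\infty,0]$. So the rescaled inverses are uniformly bounded, and Plancherel's theorem applies.

*A sector.* Take a partition of unity with one compactly supported member, such that $W$ coincides with a plane or half-plane on the support of each other member. Dilate it to make its gradients small. The commutators with $L(\alpha)$ are then small as maps $H^1_0\to H^{-1}$. The previous cases and Gårding's inequality give, for some $R$,
$$\|V\|_{H^1}\le C\big(\|L(\alpha)V\|_{H^{-1}}+\|V\|_{L^2(W\cap\{|y|<R\})}\big).$$
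So $L(\alpha)$ is semi-Fredholm for all $\alpha\notin\mathbb R$. For $\alpha\in i\mathbb R\setminus\{0\}$ it is invertible, because $-L(\alpha)$ has the coercive form
$$\|\nabla V\|^2+|\alpha|^2\|V\|^2+\varepsilon^{-1}\|\partial_1V_1+\partial_2V_2+\alpha V_3\|^2.$$
By constancy of the index and the analytic Fredholm theorem, $L(\alpha)$ is invertible off a discrete subset of $\mathbb C\setminus\mathbb R$. Dilating $W$ shows that this subset is invariant under $\alpha\mapsto t\alpha$ for $t>0$. So it is empty, which proves the claim.

Put $\|V\|_{1,\alpha}^2=\|\nabla V\|^2+|\alpha|^2\|V\|^2$, with dual norm $\|\cdot\|_{-1,\alpha}$. Dilation and compactness give $\|V\|_{1,\alpha}\le C\|L(\alpha)V\|_{-1,\alpha}$, uniformly for $|\operatorname{Im}\alpha|\ge\eta|\alpha|>0$.

Cover $\overline\Sigma$ by finitely many caps, each so small that the error made by freezing coefficients can be absorbed in its model estimate. Lower-order terms, and commutators with a subordinate partition of unity, have norm $O(1/|\alpha|)$. Hence $\|V\|_{1,\alpha}\le C\|\mathcal A(\alpha)V\|_{-1,\alpha}$ for large $|\alpha|$. Since $\|f\|_{-1,\alpha}\le\|f\|_{L^2}/|\alpha|$, (a) follows.

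(b) Choose $\alpha_0$ with $\mathcal A(\alpha_0)$ invertible, and write $\mathcal A(\alpha)=\mathcal A(\alpha_0)(I+T(\alpha))$. The operator $\mathcal A(\alpha)-\mathcal A(\alpha_0)$ maps $H_0^1$ to $L^2$, and the embedding $L^2(\Sigma)\to H^{-1}(\Sigma)$ has singular values $O(j^{-1/2})$. So $T$ is a quadratic polynomial with values in the Schatten class $\mathfrak S_3$.

Let $d(\alpha)=\det_3(I+T(\alpha))$. The standard bounds for regularized determinants [15, §XI.9] say that $d$ and $d\,(I+T)^{-1}$ are entire and bounded by $\exp(C(1+\|T\|_{\mathfrak S_3}^3))$. Thus they have order at most $6$, and $d(\alpha_0)=1$.

Let $\alpha_j$ be the nonzero zeros of $d$. By Hadamard's minimum modulus theorem, $|d(\alpha)|\ge e^{-|\alpha|^7}$ for large $|\alpha|$ outside the discs $|\alpha-\alpha_j|\le|\alpha_j|^{-7}$. The radii of these discs have finite sum, so suitable circles avoid them. ∎

## 6. Proof of Proposition 3

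Fix a smooth radial cutoff $\chi$, equal to $1$ for $r\le\frac12$ and supported in $r<1$. Write
$$\widehat f(\alpha)(\sigma)=\int_0^\infty r^{-\alpha-1}f(r\sigma)\,dr .$$
If $G$ is entire, Taylor's formula shows that $\widehat{\chi G}$ is meromorphic on $\mathbb C$. Its poles are simple and lie at integers $N\ge0$, with residue $-G_N$.

*Step 1: the vertex expansion.* By Hardy's inequality, $V=\widehat{\chi v}$ is holomorphic for $\operatorname{Re}\alpha<-\frac12$, with values in $H^1(\Sigma)$. The difference $V-\widehat{\chi g}$ takes values in $H_0^1(\Sigma)$. Equation (1) becomes
$$\mathcal A(\alpha)V(\alpha)+k^2V(\alpha-2)=\widehat f(\alpha-2),\qquad f=[\mathcal L,\chi]v.\tag{10}$$
Here $f\in L^2$ is supported in $\frac12\le r\le1$, so $\widehat f$ is entire. Solving (10) for $V-\widehat{\chi g}$ by Lemma 6(b), we continue $V$ meromorphically to $\mathbb C$, one strip at a time.

For $\alpha\in\mathbb C$ define
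$$u_\alpha(r\sigma)=-\operatorname*{Res}_{\beta=\alpha}\;r^\beta V(\beta)(\sigma).$$
Then $u_\alpha=0$ for $\operatorname{Re}\alpha<-\frac12$, a power of $E-\alpha$ annihilates $u_\alpha$, and (10) gives
$$\mathcal Lu_\alpha=-k^2u_{\alpha-2}.$$
Consider a face on which $v$ equals an entire function $G$. By analytic continuation in $\alpha$, the trace of $V$ there is $\widehat{\chi G}$. So the trace of $u_\alpha$ is $G_\alpha$ if $\alpha\in\mathbb N_0$, and zero otherwise. By elliptic regularity, $u_\alpha$ is smooth up to the walls.

*Step 2: the expansion is an entire series.* We show by induction along $\alpha+2\mathbb Z$ that each $u_\alpha$ is a polynomial. Assume that $u_{\alpha-2}$ is one. If it is zero, put $q=0$. Otherwise $\alpha-2\in\mathbb N_0$, and we choose a homogeneous polynomial $q$ of degree $\alpha$ with $\mathcal Lq=-k^2u_{\alpha-2}$. This is possible because
$$\mathcal L\big(\Delta-(1+\varepsilon)^{-1}\nabla\operatorname{div}\big)=\Delta^2$$
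and $\Delta$ is surjective on polynomials. Lemma 4, applied to $u_\alpha-q$, completes the induction.

Hence $u_\alpha=0$ unless $\alpha\in\mathbb N_0$, and $U=\sum_Nu_N$ is a formal power series solving (1). Its restrictions to the plane of $S$, and to the plane of a transversal wall at each edge, are entire. These three planes have independent normals. By Lemma 5, $U$ is an entire solution of (1).

*Step 3: $v=U$.* Put $\psi=\chi(v-U)$ and $Z(\alpha)=2^{-\alpha}\widehat\psi(\alpha)$. All residues of $r^\alpha\widehat\psi(\alpha)$ vanish for every $r$, so $Z$ is entire.

Each $(u_N-g_N)|_\Sigma$ is, up to sign, a residue of $V-\widehat{\chi g}$, and so lies in $H_0^1(\Sigma)$. Hence $(U-g)(r\,\cdot)\in H^1_0(\Sigma)$ for every $r$, and $Z$ takes values in $H_0^1(\Sigma)$. As in (10),
$$\mathcal A(\alpha)Z(\alpha)=-\tfrac14k^2Z(\alpha-2)+\Phi(\alpha),\tag{11}$$
where
$$\Phi(\alpha)=\int_{1/2}^1(2r)^{-\alpha}\,[\mathcal L,\chi](v-U)\,r\,dr$$
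is bounded in $L^2(\Sigma)$ for $\operatorname{Re}\alpha\ge-4$. Also, $Z$ is bounded on the strip $-4\le\operatorname{Re}\alpha\le-1$.

First we bound the growth of $Z$. Let $\operatorname{Re}\alpha>-1$ with $|\alpha|$ large. By (11), Lemma 6(b) and the maximum principle,
$$\|Z(\alpha)\|\le e^{C|\alpha|^7}\big(1+\|Z(\alpha')\|\big)$$
for some $\alpha'$ with $|\alpha'-(\alpha-2)|\le1$. After at most $|\alpha|+2$ such steps we reach the strip or a fixed disc. Hence
$$\|Z(\alpha)\|\le \exp\big(C(1+|\alpha|)^8\big),\qquad\operatorname{Re}\alpha\ge-1.\tag{12}$$

Next let
$$\Lambda=\{\operatorname{Re}\alpha\ge-1,\ |\operatorname{Im}\alpha|\ge R+\tfrac1{10}\operatorname{Re}\alpha\}.$$
For large $R$, Lemma 6(a) and (11) give $\|Z(\alpha)\|\le\frac12\|Z(\alpha-2)\|+C$ on $\Lambda$. If $\alpha\in\Lambda$, then $\alpha-2$ lies in $\Lambda$ or in the strip. So $Z$ is bounded on $\Lambda$.

The rest of the half-plane $\operatorname{Re}\alpha\ge-1$ is a truncated sector of opening $2\arctan\frac1{10}<\frac\pi8$. By (12) and the Phragmén–Lindelöf theorem, $Z$ is bounded on the whole half-plane.

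Finally,
$$Z(\alpha)=\int_{\mathbb R}e^{\alpha t}\,\psi\big(\tfrac12e^{-t}\sigma\big)\,dt .$$
The Paley–Wiener theorem, applied to $Z(\alpha)/(\alpha+2)$, shows that the integrand vanishes for $t>0$. Thus $v=U$ in $K\cap\{r<\frac12\}$, and hence in $K\cap\{r<1\}$ by analyticity. This proves Proposition 3, and with it Theorems 1 and 2. ∎
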